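\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\ce}{\mathfrak c}
\newcommand{\el}{\mathfrak l}
\newcommand{\me}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\NN}{\mathfrak N}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cS}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\md}{/\!\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{On the null-fibre of a $\theta$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}
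\maketitle

\section*{Introduction}

The subject of this paper is the scheme of nilpotent elements of a $\theta$-group.
We show that its irreducible components and their multiplicities are governed by the
braid group of the little Weyl group. Our tools are Slodowy slices and a strong form of
purity of the branch locus.

We work over $\C$. Let $G$ be a simply connected semisimple group with Lie algebra $\g$
and Killing form $\Phi$. Centralisers in $\g$ are denoted by $\z(\cdot)$. An automorphism
$\theta$ of order $m$ defines a grading $\g=\bigoplus_{i\in\Z_m}\g_i$, and the connected
subgroup $G_0\subset G$ with Lie algebra $\g_0$ acts on $\g_1$. Fix a Cartan subspace
$\ce\subset\g_1$, of dimension $r>0$, and let $W$ be the little Weyl group. Set
\[
 B=\g_1\md G_0=\ce/W,\qquad \pi:\g_1\to B,\qquad \NN=\pi^{-1}(0),
\]
the fibre being scheme-theoretic. Following Panyushev \cite{Pa2}, we call $\theta$
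\emph{S-regular} (resp.\ \emph{N-regular}) if some regular semisimple (resp.\ regular
nilpotent) element of $\g$ lies in $\g_1$, and \emph{locally free} if some element of $\g_1$
has finite stabiliser in $G_0$. A \emph{KW-section} is an affine subspace of $\g_1$ that
$\pi$ maps isomorphically onto $B$.

For $m=1$, the null-fibre $\NN$ is reduced and irreducible \cite{Ko}. For $m=2$, each of
its components meets a KW-section \cite{KR}, and the components were counted by Sekiguchi
\cite{Se} and Levy \cite{L1}. For $m\ge3$ the picture is different. Panyushev constructed
KW-sections when $\g_0$ is semisimple \cite{Pa1} or $\theta$ is N-regular \cite{Pa2}, and he
observed in \cite[\S4]{Pa2} that only some components of $\NN$, the \emph{good} ones, can be
used for this purpose. The existence of a KW-section in general, conjectured by Popov \cite{Po},
was later verified case by case, with the help of a computer in type $E$
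\cite{L2}, \cite{L3}, \cite{RLYG}. For any given $\theta$, one can find the components by listing
all nilpotent orbits \cite{dG}, but no structural description of them seems to be known.

Let $\Delta\subset B$ be the discriminant of $W$. The irreducible components of $\pi^{-1}(\Delta)$
will be called \emph{branches}. We attach to each component of $\NN$ a finite covering of $\g_1$,
ramified only over the branches, on which certain divisors are marked. The definition of a
\emph{marked covering} (see~\ref{marked}) involves only a finite extension of the braid group of $W$
and the general points of the branches. It makes no reference to nilpotent elements.

\begin{mainthm}
For every $\theta$-group, each marked covering comes from an irreducible component of $\NN$,
and the multiplicity of that component equals the degree of the marked covering. If $\theta$ is
S-regular, this gives a bijection between the components of $\NN$ and the isomorphism
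classes of marked coverings. If $\theta$ is also locally free, then the stabiliser of a general
point of a component is the automorphism group of its marked covering.
\end{mainthm}

Section~1 is preparatory. In Section~2, we prove that any choice of one branch over each
component of $\Delta$ is realised by a component of $\NN$, and that this produces a second
presentation of $B$ as the quotient of $\C^r$ by a finite reflection group. It follows that a component
is good exactly when it lies in no multiple branch. We also obtain a short classification-free
proof of Popov's conjecture. Marked coverings are introduced in Section~3, where the first
assertion of the Main Theorem is proved. The other two are proved in Section~4. We do not know
whether the bijection persists without S-regularity.

Section~5 contains examples. For instance, the N-regular grading of $E_8$ of order $6$ has seven
components, indexed by the partitions of $5$, with multiplicities $1,5,10,20,30,60,120$. The last one
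gives a Lie-theoretic realisation of the Orlik--Solomon isomorphism \cite{OS} between the
discriminants of the Shephard group $G_{32}$ and of the symmetric group $\Sym_5$.

Two related constructions should be mentioned. For S-regular locally free gradings, the extension
of the braid group used below, and its splitting by a KW-section, appear in the work of Vilonen and
Xue \cite[\S2]{VX}. For $m=2$, the non-separated space of orbits of maximal dimension is described by
Hameister and Morrissey \cite{HM}.

\section{$\theta$-groups, braid groups and slices}

We need the following results of Vinberg \cite{Vi1}, \cite{Vi2}.

\begin{thm}\label{vinberg}
\begin{itemize}
\item[\sf(i)] $W$ is a finite reflection group and $\C[\g_1]^{G_0}\simeq\C[\ce]^W$. Thus, $B\simeq\C^r$.
\item[\sf(ii)] Every fibre of $\pi$ has pure codimension $r$ and contains finitely many orbits.
Its closed orbit is the one that meets $\ce$.
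\item[\sf(iii)] Any nonzero nilpotent $e\in\g_1$ belongs to an $\mathfrak{sl}_2$-triple $\{e,h,f\}$ with
$h\in\g_0$ and $f\in\g_{-1}$.
\end{itemize}
\end{thm}

Hence each component of $\NN$ has a dense orbit. The elements of these orbits are said to be
\emph{principal}. They need not be regular in $\g$.

Let $\Delta_1,\dots,\Delta_k$ be the irreducible components of $\Delta$, that is, the images of the reflection
hyperplanes of $W$. Let $\delta_i\in\C[B]$ be an irreducible equation of $\Delta_i$. Every branch $D$ is a
$G_0$-stable cone, and by \ref{vinberg}(ii) it maps onto some $\Delta_i$. Let $m_D$ be the order of vanishing
of $\delta_i\circ\pi$ along $D$. The branch is \emph{simple} if $m_D=1$, and \emph{multiple} otherwise.

For a variety $X$ over $B$, we write $X^\circ$ for the preimage of $B^\circ=B\setminus\Delta$.
If $X$ is normal, a \emph{meridian} is an element of $\pi_1(X^\circ)$ represented by a small loop around a general point
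of a divisor in $X\setminus X^\circ$, joined to the base point by any path. If $X$ is an affine space, the
meridians generate $\pi_1(X^\circ)$. The \emph{braid group} of $W$ is $\Br=\pi_1(B^\circ)$, and
$\sigma_i\in\Br$ denotes a meridian of $\Delta_i$.

By a theorem of de Graaf and L\^e, which has a uniform proof in \cite{AS}, the reflection hyperplanes are the kernels of the nonzero
restrictions of roots to $\ce$. Thus $\ce^\circ=\{y\in\ce\mid\z(y)=\z(\ce)\}$. Let $N$ and $Z$ be the
normaliser and the centraliser of $\ce$ in $G_0$. The space $\mathfrak n=[\z(\ce),\z(\ce)]\cap\g_1$ consists of
nilpotent elements, and the Jordan decomposition yields an isomorphism
\begin{equation}\label{generic}
   G_0\times_N(\ce^\circ\times\mathfrak n)\simeq\g_1^\circ .
\end{equation}
In particular, $\pi$ is smooth over $B^\circ$. Let $\Pi$ be the quotient of $\pi_1(\g_1^\circ)$ by the image of
$\pi_1(G_0)$. Conjugacy classes of subgroups of finite index in $\Pi$ correspond to connected
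$G_0$-equivariant finite \'etale coverings of $\g_1^\circ$. By \eqref{generic}, $\Pi=\Br\times_W\pi_0(N)$. So there is an exact
sequence
\[
   1\to A\to\Pi\to\Br\to1,\qquad A=\pi_0(Z).
\]

Let $e$ be principal, and choose $h,f$ as in \ref{vinberg}(iii). Since $\g_1=[\g_0,e]\oplus(\z(f)\cap\g_1)$, the slice
$\cS_e=e+(\z(f)\cap\g_1)$ has dimension $r$. The action $t*x=t^2\Ad(t^{-h})x$ of $\C^*$ contracts $\cS_e$ to $e$. Hence a closed
$G_0$-stable cone meets $\cS_e$ only if it contains $e$. Set $\varphi_e=\pi|_{\cS_e}$. The next lemma is standard.

\begin{lem}\label{slice}
\begin{itemize}
\item[\sf(i)] The action map $a:G_0\times\cS_e\to\g_1$ is smooth.
\item[\sf(ii)] The map $\varphi_e:\cS_e\to B$ is finite, and \'etale over $B^\circ$. Its degree is the multiplicity
of the component $\overline{G_0{\cdot}e}$ in $\NN$.
\item[\sf(iii)] Each irreducible component of $\cS_e\setminus\cS_e^\circ$ contains $e$ and lies in a unique branch $D$.
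The ramification index of $\varphi_e$ along it is $m_D$.
\end{itemize}
\end{lem}

\begin{proof}
The map $a$ is smooth at $(1,e)$, hence everywhere, by equivariance and contraction. We have
$\pi(a(g,s))=\varphi_e(s)$. Therefore $a^{-1}(\NN)=G_0\times\varphi_e^{-1}(0)$ as schemes, and $\varphi_e^{-1}(0)$ is zero-dimensional.
Being $\C^*$-stable, it is supported at $e$, and its length is the multiplicity in question. Since
$\varphi_e$ is homogeneous with positive weights, it is finite and flat, of degree equal to this length. The components of
$\cS_e\setminus\cS_e^\circ$ contain $e$ because they are $\C^*$-stable. The remaining assertions follow by pulling back along $a$.
\end{proof}

\section{Branches and KW-sections}

Let $H\subset\ce$ be a reflection hyperplane over $\Delta_i$, and let $y\in H$ lie on no other
reflection hyperplane. Set $\el=\z(y)$ and $\el'=[\el,\el]$, and let $L_0\subset G_0$ be the connected subgroup with Lie algebra
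$\el_0$. Then $\el_1=H\oplus\el'_1$ and $\ce=H\oplus\C v$, where $\C v$ is a Cartan subspace of $\el'_1$
\cite[\S3]{AS}. Hence $\C[\el'_1]^{L_0}=\C[F]$ for a form $F$, say of degree $d$. The little Weyl group of $\el'$ is cyclic
of order $d$.

\begin{prop}\label{rankone}
\begin{itemize}
\item[\sf(i)] The form $F$ has an irreducible factor of multiplicity one.
\item[\sf(ii)] On $\el_1$, we have $\delta_i\circ\pi=F\cdot F'$, where $F'$ is $L_0$-invariant and $F'(y)\ne0$.
The numbers that occur as $m_D$ for a branch $D$ over $\Delta_i$ are precisely the multiplicities of the irreducible factors of $F$.
\end{itemize}
In particular, there is a simple branch over each $\Delta_i$.
\end{prop}

\begin{proof}
(i) Some $n\in L_0$ multiplies $v$ by $\exp(-2\pi\sqrt{-1}/d)$. Replacing $n$ by its semisimple part, we may assume that it lies in a maximal torus
$T_0\subset L_0$. Write $v=\sum v_\alpha$ as a sum of nonzero $T_0$-weight vectors. Taking the real part of $(\log n)/2\pi\sqrt{-1}$,
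we see that the set
\[
 \Lambda=\{\lambda\in X_*(T_0)\otimes\mathbb R\mid \alpha(\lambda)+1/d\in\Z\ \text{ for all $\alpha$ occurring in $v$}\}
\]
is not empty. It is closed, and stable under translation by $X_*(T_0)$. Choose $\lambda\in\Lambda$ of minimal length with
respect to $\Phi$.

We claim that $\alpha(\lambda)\ge-1$ for each $\alpha$ occurring in $v$. We may assume that $\alpha\ne0$. Take
$v'\in\el_{-1}$ of weight $-\alpha$ with $\Phi(v_\alpha,v')\ne0$. Then $\alpha^\vee=[v_\alpha,v']$ lies in $\mathrm{Lie}\,T_0$ and
is a nonzero multiple of the vector dual to $\alpha$. Rescale $v'$ so that $\alpha(\alpha^\vee)=2$. Then
$\{v_\alpha,\alpha^\vee,v'\}$ is an $\mathfrak{sl}_2$-triple, whence $\alpha^\vee\in X_*(T_0)$. The claim follows from
\[
  0\le|\lambda+\alpha^\vee|^2-|\lambda|^2=|\alpha^\vee|^2\,(1+\alpha(\lambda)).
\]
Thus the integers $k_\alpha=\alpha(\lambda)+1/d$ are non-negative, and $v(s)=\sum s^{k_\alpha}v_\alpha$ is a polynomial
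curve. Since $v(\exp\tau)=\exp(\tau/d)\exp(\tau\lambda){\cdot}v$, we have $F(v(s))=sF(v)$, with $F(v)\neq0$. Hence $F$ vanishes at $v(0)$, while its
differential does not.

(ii) The restriction of $\delta_i\circ\pi$ to $\el_1$ lies in $\C[H][F]$, and its zero set in $\ce$ coincides with $H$ near $y$. It is
therefore of the form $F^jF'$ with $j\ge1$ and $F'(y)\neq0$. The map $G_0\times\el_1\to\g_1$ is smooth at $(1,y)$, because
$\g_1=[\g_0,y]\oplus\el_1$. Every branch over $\Delta_i$ contains the closed orbit $G_0{\cdot}y$. It follows that the numbers $m_D$ are $j$ times the
multiplicities of the factors of $F$. So $\delta_i\circ\pi=\Psi^j$ for some $\Psi\in\C[\g_1]$. As $G_0$ is connected,
$\Psi$ is invariant. Since $\delta_i$ is irreducible in $\C[B]$, we get $j=1$.
\end{proof}

\begin{rmk}
Restricting (ii) to $\ce$, we see that $d$ is the order of the pointwise stabiliser of $H$ in $W$. Hence $W$ is generated by
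the little Weyl groups of the algebras $\el'$. This is Conjecture~2 of \cite[\S2]{DK} in the case of $\theta$-groups, cf.\
\cite[\S3]{AS}. For S-regular locally free gradings, see \cite[\S2.5]{VX}.
\end{rmk}

\begin{thm}\label{galois}
Choose a branch $D_i$ over each $\Delta_i$, and set $n_i=m_{D_i}$.
\begin{itemize}
\item[\sf(i)] There is a principal element $e$ that lies in $D_1,\dots,D_k$ and in no other branch.
\item[\sf(ii)] The group $W^\flat=\Br/\langle\!\langle\sigma_1^{n_1},\dots,\sigma_k^{n_k}\rangle\!\rangle$ is finite. In suitable coordinates, it acts on
$\cS_e$ as a linear reflection group, and $\varphi_e$ is the quotient map.
In particular, $\overline{G_0{\cdot}e}$ has multiplicity $\#W^\flat$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $U\subset\g_1$ be the complement of all the other branches. It is an affine $G_0$-variety containing $\g_1^\circ$. An
invariant regular function on $U$ comes from a regular function on $B^\circ$. The latter has no pole along $\Delta_i$, since $U$
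meets $D_i$. Hence $U\md G_0=B$. But the quotient map of an affine variety by a reductive group is onto. So $U$ meets $\NN$ and, being
open, contains a principal element $e$. As $\delta_i(\pi(e))=0$, we have $e\in D_i$.

(ii) By Lemma~\ref{slice}, all ramification indices of $\varphi_e$ over $\Delta_i$ are equal to $n_i$. Therefore the subgroup
$\pi_1(\cS_e^\circ)\subset\Br$ contains all conjugates of $\sigma_i^{n_i}$. On the other hand, this subgroup is generated by its meridians, which are such
conjugates. So $\varphi_e$ is a Galois covering with group $W^\flat$. The connected group $\C^*$ normalises the finite group of deck transformations, hence
commutes with it. Choosing a graded $W^\flat$-stable space of generators of $\C[\cS_e]$, we make the action linear. Since
the quotient $B$ is smooth, $W^\flat$ is generated by reflections.
\end{proof}

Recall that a component of $\NN$ is good if it meets some KW-section.

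\begin{cor}\label{good}
\begin{itemize}
\item[\sf(i)] A component of $\NN$ is good if and only if it has multiplicity one, and if and only if it lies in no multiple branch.
\item[\sf(ii)] The scheme $\NN$ is reduced if and only if all branches are simple.
\item[\sf(iii)] {\rm(\cite{L2}, \cite{L3}, \cite{RLYG})} Every $\theta$-group has a KW-section.
\end{itemize}
\end{cor}

\begin{proof}
(i) The map $\pi$ is smooth along a KW-section, so a good component has multiplicity one. Conversely, if $\deg\varphi_e=1$, then
$\cS_e$ is a KW-section. Since $\Br$ is generated by meridians, $\deg\varphi_e=1$ exactly when all ramification indices are $1$. Now
use Lemma~\ref{slice}(iii).

(ii) A complete intersection is reduced if it is generically reduced, and every branch contains a component by
Theorem~\ref{galois}.

(iii) By Proposition~\ref{rankone}, we can apply Theorem~\ref{galois} with all $n_i=1$.
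\end{proof}

\section{Marked coverings}

In general, $\varphi_e$ is not Galois, and a component is not determined by the branches that contain it. To account for all components, we pass to
coverings of $\g_1$.

Let $\Gamma\subset\Pi$ be a subgroup of finite index. Let $Y$ be the normalisation of $\g_1$ in the corresponding covering of
$\g_1^\circ$, and set $S=Y\md G_0$. We obtain a commutative square of normal irreducible affine varieties
\[
\begin{array}{ccc}
 Y&\stackrel{q}{\longrightarrow}&\g_1\\
 {\scriptstyle p}\downarrow\phantom{\scriptstyle p}&&\phantom{\scriptstyle\pi}\downarrow{\scriptstyle\pi}\\
 S&\stackrel{\varphi}{\longrightarrow}&B
\end{array}
\]
in which $q$ and $\varphi$ are finite. The covering $S^\circ\to B^\circ$ corresponds to the image of $\Gamma$ in $\Br$.

\begin{df}\label{marked}
A \emph{marked covering} consists of a variety $Y$ as above and, for each irreducible component $\Sigma$ of $S\setminus S^\circ$, a prime divisor
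$E_\Sigma\subset Y$ with $p(E_\Sigma)=\Sigma$, such that
\begin{itemize}
\item[(M1)] $\Gamma\cap A=\{1\}$;
\item[(M2)] $\pi_1(S^\circ)$ is generated by meridians;
\item[(M3)] $q$ is unramified at a general point of $E_\Sigma$, and $E_\Sigma$ has multiplicity one in $p^*\Sigma$.
\end{itemize}
Its \emph{degree} is $\deg\varphi$, the index of the image of $\Gamma$ in $\Br$. An isomorphism of marked coverings is a
$G_0$-equivariant isomorphism over $\g_1$ that respects the sets of marked divisors.
\end{df}

Condition (M3) implies that $\varphi$ has ramification index $m_D$ along $\Sigma$, where $D=q(E_\Sigma)$. It is a condition over general
points of $\Delta$, and can be checked after pulling back to the spaces $\el_1$ of Section~2. Nothing is assumed about the singularities of $S$.

\begin{lem}\label{lift}
Let $e$ be principal, and let $x:\cS_e\to Y$ be a morphism such that $q\circ x$ is the inclusion. Then $q$ is \'etale along
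$x(\cS_e)$, and the map $\tilde a:G_0\times\cS_e\to Y$, $(g,s)\mapsto g{\cdot}x(s)$, is smooth. For a component $\Sigma'$ of
$\cS_e\setminus\cS_e^\circ$, the closure $E$ of $G_0{\cdot}x(\Sigma')$ is a prime divisor, and its multiplicity in $p^*(p(E))$ is the ramification index of
$p\circ x$ along $\Sigma'$.
\end{lem}

\begin{proof}
The smooth map $a=q\circ\tilde a$ has a local analytic section through any point $(1,s)$. Hence $q$ has a local section through $x(s)$.
Being normal, $Y$ is analytically irreducible at $x(s)$, and $\dim Y=\dim\g_1$. So $q$ is a local isomorphism there, and
$\tilde a$ is smooth. The last assertion follows from the equality $p(\tilde a(g,s))=p(x(s))$.
\end{proof}

Given a principal element $e$, let $\Gamma_e$ be the image of $\pi_1(\cS_e^\circ)$ in $\Pi$, and form $Y$ and $S$ for this subgroup. Since
$\pi_1(\cS_e^\circ)$ embeds in $\Br$ with finite index, $\Gamma_e$ has finite index and satisfies (M1). The inclusion of $\cS_e^\circ$ in $\g_1^\circ$ lifts to $Y^\circ$. As $q$ is finite,
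the lift extends to a morphism $x:\cS_e\to Y$, and $p\circ x:\cS_e\to S$ is an isomorphism. So (M2) holds, and we may regard $x$ as a section of $p$. Set
$E_\Sigma=\overline{G_0{\cdot}x(\Sigma)}$. By Lemma~\ref{lift}, (M3) holds too.

We call this marked covering the \emph{type} of $e$. The triples in \ref{vinberg}(iii) are unique up to the stabiliser of $e$
\cite{Vi2}, so the type depends, up to isomorphism, only on the component $\overline{G_0{\cdot}e}$. By Lemma~\ref{slice}(ii), its degree is the multiplicity of
that component.

To go in the opposite direction, we use the following form of purity, a special case of \cite[Tag 0ECD]{St}.

\begin{thm}\label{purity}
Let $q:Y\to X$ be a finite surjective morphism of complex affine varieties, with $Y$ normal and $X$ smooth. Then the largest open subset of $Y$
on which $q$ is \'etale is affine.
\end{thm}

\begin{thm}\label{exist}
For any $\theta$, every marked covering is the type of some principal element. In particular, there are only finitely many marked coverings up to isomorphism, and for
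each of them $S\simeq\C^r$.
\end{thm}

\begin{proof}
1. Let $Y'$ be obtained from the \'etale locus of $q$ by removing all unmarked components of the hypersurface $Y\setminus Y^\circ$. The \'etale locus is
smooth and affine, and the complement of a divisor in a smooth affine variety is affine. Thus $Y'$ is an affine $G_0$-variety. It contains
$Y^\circ$ and, by (M3), meets every $E_\Sigma$. An invariant regular function on $Y'$ comes from a regular function on $S^\circ$ with no pole along any
$\Sigma$. Since $S$ is normal, $Y'\md G_0=S$. Hence $p(Y')=S$, and the open set $q(Y')$ meets $\NN$. Choose $y_0\in Y'$ such that $e=q(y_0)$ is
principal.

2. Since $q$ is \'etale at $y_0$, the inclusion of a small ball $\Omega\subset\cS_e$ centred at $e$ lifts to $Y$, with $e\mapsto y_0$. In view of the
contraction, $\pi_1(\Omega\cap\cS_e^\circ)\to\pi_1(\cS_e^\circ)$ is onto. So our lift lies in a connected component of degree one of the pull-back of $Y^\circ$ to $\cS_e^\circ$.
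As $q$ is finite, it extends to a morphism $x:\cS_e\to Y$ with $x(e)=y_0$. The map $\psi=p\circ x:\cS_e\to S$ is finite, and \'etale over $S^\circ$.

3. Let $\Sigma'$ be a component of $\cS_e\setminus\cS_e^\circ$. It contains $e$, so the prime divisor $\overline{G_0{\cdot}x(\Sigma')}$ contains $y_0\in Y'$. This divisor is therefore marked, and equals
$E_{\psi(\Sigma')}$. By (M3) and Lemma~\ref{lift}, $\psi$ is unramified along $\Sigma'$. Thus all meridians in $\pi_1(S^\circ)$ act
trivially on the fibre of $\psi$. By (M2), $\deg\psi=1$, and $\psi$ is an isomorphism.

The existence of $x$ means that $\Gamma_e\subset\Gamma$, after conjugation. The two groups have the same image in $\Br$, so they coincide by (M1). We
have just seen that the marked divisors coincide as well.
\end{proof}

\section{S-regular gradings}

In this section, $\theta$ is S-regular. Then $\z(\ce)$ is a Cartan subalgebra, $\mathfrak n=0$, and the identity component $T$ of $Z$ is a torus.
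By \eqref{generic}, the fibres of $\pi$ over $B^\circ$ are orbits isomorphic to $G_0/Z$. The grading is locally free exactly when $T=\{1\}$.

Let $\me$ and $M_0$ be the centralisers of $T$ in $\g$ and $G_0$. Choose a one-parameter subgroup of $T$ whose centraliser in $\g$ is $\me$. Its
weights give a $\theta$-stable decomposition $\g=\g^-\oplus\me\oplus\g^+$. Let $P\subset G_0$ be the parabolic subgroup with Lie algebra
$\me_0\oplus\g_0^+$. It preserves $V=\me_1\oplus\g_1^+$ and acts on $V/\g_1^+=\me_1$ through the group $\bar M=M_0/T$. Note that $\ce\subset\me_1$, and that
$\pi|_V$ factors through the projection to $\me_1$.

\begin{lem}\label{finite}
The proper map $\mu:G_0\times_PV\to\g_1$ is onto. If $e$ is principal, then all fibres of $\mu$ over $\cS_e$ are finite.
\end{lem}

\begin{proof}
The image contains the dense set $G_0{\cdot}\ce$, so $\mu$ is onto. For $y\in\ce^\circ$, we have $\z(y)\subset\me$, and $\ad y$ is invertible on $\g^-$. Hence
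$\dim\g_0^-=\dim\g_1^-$, and the source of $\mu$ has dimension $\dim\g_1$. By Theorem~\ref{vinberg} applied to $[\me,\me]$, the set $\NN\cap\me_1$ has codimension
$r$ in $\me_1$. Therefore
\[
   \mu^{-1}(\NN)=G_0\times_P\bigl((\NN\cap\me_1)+\g_1^+\bigr)
\]
has the same dimension as $\NN$, and $\mu^{-1}(e)$ is finite. The points with infinite fibre form a closed $G_0$-stable cone, which thus misses $\cS_e$.
\end{proof}

\begin{thm}\label{unique}
Suppose $\theta$ is S-regular. Then principal elements $e_1,e_2$ with isomorphic types are $G_0$-conjugate.
\end{thm}

\begin{proof}
Let $Y$ be the common type. For $i=1,2$, there is a section $x_i:S\to Y$ of $p$ with the following properties: the map $v_i=q\circ x_i$ identifies $S$ with $\cS_{e_i}$, and
$G_0{\cdot}x_i(\Sigma)$ is dense in $E_\Sigma$ for each $\Sigma$. If $s_0\in S$ is the point over $0\in B$, then $v_i(s_0)=e_i$.

1. Consider the transporter
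\[
    I=\{(s,g)\in S\times G_0\mid g{\cdot}x_1(s)=x_2(s)\}.
\]
The projection $I\to S$ is smooth, as it is the base change along $x_2$ of the smooth map of Lemma~\ref{lift}. By (M1), the fibres of $p$ over $S^\circ$ are
isomorphic to $G_0/T$. So the fibres of $I$ over $S^\circ$ are non-empty and connected. For each $\Sigma$, the intersection of
$G_0{\cdot}x_1(\Sigma)$ and $G_0{\cdot}x_2(\Sigma)$ is dense in $E_\Sigma$. Hence the image of $I$ is an open subset of $S$ whose complement has codimension at least two.

2. By Lemma~\ref{finite}, the varieties
\[
   X_i=\{(s,gP)\in S\times G_0/P\mid g^{-1}{\cdot}v_i(s)\in V\}
\]
are finite and surjective over $S$. Let $\tilde S$ be the normalisation of a component of $X_1$ that dominates $S$, and let $\rho_1:\tilde S\to G_0/P$ be the natural map. We keep the notation $v_i$ for the pull-backs to $\tilde S$.
The variety $\tilde I=I\times_S\tilde S$ is smooth over $\tilde S$ with connected general fibres, hence irreducible.

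The rule $(z,g)\mapsto g{\cdot}\rho_1(z)$ defines an $S$-morphism $\tilde I\to X_2$. As $X_2$ is finite over $S$, this morphism is constant on the general fibres of
$\tilde I\to\tilde S$. The resulting rational $S$-map from $\tilde S$ to $X_2$ is regular, because $\tilde S$ is normal. We obtain a morphism $\rho_2:\tilde S\to G_0/P$ such that
$g{\cdot}\rho_1(z)=\rho_2(z)$ for all $(z,g)\in\tilde I$.

3. Pick $z_0\in\tilde S$ over $s_0$. On a neighbourhood $U$ of $z_0$, lift $\rho_i$ to a morphism $g_i:U\to G_0$. Then $g_i(z)^{-1}{\cdot}v_i(z)\in V$. Let $w_i(z)$ be the projection of this vector to $\me_1$.
For $(z,g)\in\tilde I$ with $z\in U$, the element $g_2(z)^{-1}g\,g_1(z)$ lies in $P$. Its image $u(z,g)\in\bar M$ satisfies
\[
    u(z,g){\cdot}w_1(z)=w_2(z).
\]
If $z$ lies over $S^\circ$, then $w_1(z)\in\g_1^\circ$. The stabiliser of this point in $G_0$ has dimension $\dim T$, so its stabiliser in $\bar M$ is finite. Hence $u$ is constant on the
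general fibres over $U$, and comes from a rational map from $U$ to $\bar M$. Since $\tilde I\to\tilde S$ is smooth, this rational map is regular on the image of $\tilde I$, that is, outside a subset of codimension two.
As $U$ is normal and $\bar M$ is affine, it is regular on $U$. By continuity, $w_1(z_0)$ and $w_2(z_0)$ lie in the same
$M_0$-orbit $\mathcal O\subset\NN\cap\me_1$.

4. The set $G_0{\cdot}(\mathcal O+\g_1^+)$ is irreducible, lies in $\NN$, and contains $e_1$ and $e_2$. The orbits of $e_1$ and $e_2$ are open in $\NN$, so they intersect.
\end{proof}

\begin{cor}\label{stab}
Suppose $\theta$ is S-regular and locally free. Then the stabiliser in $G_0$ of a principal element $e$ is isomorphic to the automorphism group of its type.
\end{cor}

\begin{proof}
Here $\bar M=P=G_0$ and $\tilde S=S$, and we can take $U=S$ and $g_i=1$. The above proof then shows that $I$ is the graph of a morphism $S\to G_0$. Thus exactly one element of $G_0$ takes
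$x_1(s_0)$ to $x_2(s_0)$.

Let $x$ be the section defined by $e$, and set $y_0=x(s_0)$. An automorphism $\gamma$ of the type carries $x$ to another section with the same properties. So $\gamma(y_0)=g^{-1}{\cdot}y_0$ for a
unique $g\in G_0$, and $g$ fixes $e$. The homomorphism $\gamma\mapsto g$ is injective, because $q$ is \'etale at $y_0$.

Conversely, let $g$ fix $e$. Since $\dim G_0{\cdot}e=\dim\g_1-r=\dim G_0$, we have $\z(e)\cap\g_0=0$. Hence the triple through $e$ is unique, and $g$ preserves $\cS_e$. The map $x'(s)=g^{-1}{\cdot}x(g{\cdot}s)$ is a
second lift of $\cS_e$ to $Y$. The conjugate of $\Gamma_e$ determined by this lift contains $\Gamma_e$ and has the same index, so it equals $\Gamma_e$. Therefore $x'=\gamma\circ x$ for a deck transformation $\gamma$. It permutes the marked divisors and is sent to $g$.
\end{proof}

This completes the proof of the Main Theorem.

\section{Applications and examples}

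Let $\g$ be of type $A_2$, $D_4$, $E_6$ or $E_8$, and set $n=2,3,4$ or $5$, respectively. The root lattice has an automorphism $\omega$ with
$1+\omega+\omega^2=0$. A lift $\theta$ of $-\omega$ is an S-regular locally free automorphism of order $6$ \cite{RLYG}, and hence is N-regular \cite{Pa2}. Here $r=n-1$, and $W$ is $\Z_3$, $G_4$,
$G_{25}$ or $G_{32}$ in the Shephard--Todd numbering. In each case the reflections have order $3$ and $\Delta$ is irreducible. The group $\Br$ is Artin's braid group on $n$ strands, the standard generators being meridians
\cite{OS}, \cite{BMR}.

\begin{thm}\label{six}
For these four gradings, the components of $\NN$ are indexed by the partitions $\lambda=(\lambda_1,\lambda_2,\dots)$ of $n$. The component indexed by $\lambda$ has
multiplicity $n!/\prod_i\lambda_i!$, and the map $\varphi_e$ is isomorphic to
\[
   \C^{n-1}/\Sym_\lambda\to\C^{n-1}/\Sym_n,\qquad \Sym_\lambda=\textstyle\prod_i\Sym_{\lambda_i}.
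\]
The stabiliser of $e$ in $G_0$ is $\prod_j\Sym_{a_j}$, where $a_j$ is the number of parts equal to $j$.
\end{thm}

\begin{proof}
Since $1+\omega$ is invertible on the lattice, $\theta$ has no non-trivial fixed points in the maximal torus $Z_G(\ce)$. So $A=\{1\}$, $\Pi=\Br$, and $Y$ is always the normalisation of $\g_1\times_BS$.

The roots vanishing on a reflection hyperplane are the six roots $\pm\omega^j\alpha$, for some $\alpha$. Thus $\el'=\mathfrak{sl}_3$, $\dim\el'_0=1$, and $\dim\el'_1=2$. The
invariant $F$ is a monomial in weight coordinates $\xi,\eta$. By Proposition~\ref{rankone}, it has degree $3$ and a simple factor, so $F=\xi\eta^2$. There are therefore two branches, with
multiplicities $1$ and $2$. In a marked covering, all ramification indices of $\varphi$ are at most $2$.

Conversely, assume that this last condition holds. We claim that each $\Sigma$ admits exactly one divisor $E_\Sigma$ satisfying (M3). A general fibre of $\pi$ over $\Delta$ is $G_0{\cdot}(y+\{\xi\eta=0\})$. If $\varphi$ is unramified along $\Sigma$, then a general fibre of $p$ over $\Sigma$ is isomorphic to such a fibre, $q$ is \'etale along it, and exactly one of its components is reduced.
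Suppose the ramification index is $2$. Locally over $S$, the pull-back of $Y$ to $\el_1$ is the normalisation of $z^2=\xi\eta^2$, which is given by $t^2=\xi$ and $z=t\eta$. The map $q$ is ramified along $t=0$. The divisor $\eta=0$ satisfies (M3), and its fibres over $\Sigma$ are irreducible. This proves the claim.

Thus marked coverings correspond to conjugacy classes of subgroups of $\Br$ that contain the squares of all meridians and satisfy (M2). The quotient of $\Br$ by these squares is $\Sym_n$. By Theorem~\ref{galois}, applied to the double branch, $B=\C^{n-1}/\Sym_n$, with transpositions acting as reflections.
Condition (M2) forces the image of $\Gamma$ in $\Sym_n$ to be generated by transpositions, that is, to be conjugate to some $\Sym_\lambda$. Conversely, $\C^{n-1}/\Sym_\lambda$ is an affine space, so it satisfies (M2). The automorphism group of the corresponding marked covering is
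$N_{\Sym_n}(\Sym_\lambda)/\Sym_\lambda=\prod_j\Sym_{a_j}$. It remains to apply the Main Theorem.
\end{proof}

\begin{rmk}
For $\lambda=(1^n)$, the symmetric group is the stabiliser of $e$, and we obtain an isomorphism $\cS_e/\Sym_n\simeq\ce/W$ that matches the discriminants. So the Shephard group $W$ and its associated Coxeter group \cite{OS}
act on two slices of the same $\theta$-group. In type $E_8$, this $e$ belongs to the nilpotent orbit $E_8(a_7)$.
\end{rmk}

\begin{exs}
1. Let $\theta$ be a Coxeter automorphism of a simple Lie algebra of rank $l$. Then $G_0$ is a torus and $\pi=\prod_{i=0}^l\xi_i^{b_i}$, where the $b_i$ are the marks of the affine Dynkin diagram. The components of $\NN$ are the branches
themselves. In type $A$, all of them are good and have $S=B$. They are told apart by their markings.

2. The group $A$ cannot be ignored either. Let $\g$ be of type $E_8$, and let $e$ be regular or subregular nilpotent. The eigenvalues of $\frac12\ad h$ on $\z(e)$ are, respectively,
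\[
   1,7,11,13,17,19,23,29\qquad\text{and}\qquad 1,5,7,9,11,13,14,17,19,23 .
\]
Reduce the grading by $\frac12\ad h$ modulo $4$. In both cases $\dim\g_0=60$, so by Kac's classification we get the same $\theta$-group, with $\g_0$ of type $D_5+A_3$. No number in either list is divisible by $4$. Hence both elements have finite stabiliser and are principal.

Since $G_0$ is semisimple, irreducible invariants stay irreducible in $\C[\g_1]$. So there is a single, simple, branch over each $\Delta_i$, and all components are good. The two
components just found thus have $S=B$ and lie in the same branches. By Theorem~\ref{unique}, their types are nevertheless different. They are coverings of $\g_1$ with $\#A=16$ sheets.
\end{exs}

\end{document}
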